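\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\s}{\mathfrak{s}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ba}{\bar{a}}
\newcommand{\bb}{\bar{b}}
\newcommand{\bc}{\bar{c}}
\newcommand{\bp}{\bar{p}}
\newcommand{\bq}{\bar{q}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cf}{\operatorname{cf}}

\title{A direct approach to long frames and symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Boney and Vasey
that a good frame extends to independent sequences, and that in a tame
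abstract elementary class both frames are symmetric. Symmetry passes from
elements to sequences without tameness. For elements it follows from
K\"onig's inequality, so neither Ehrenfeucht--Mostowski models nor
stability for long types are needed. One clause of the continuity axiom in
the original statement is false for infinite sequences. We give a
counterexample to that clause and prove all the others.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Shelah's good frames \cite[Chapter II]{shelah} bring superstable forking
to abstract elementary classes (AECs). A frame deals with types of single
elements, over models whose sizes lie in an interval
$\F = [\lambda, \theta)$ of cardinals. One way to reach longer types is
through \emph{independent sequences}, introduced in
\cite[Section III.5]{shelah} and studied further by Jarden and Sitton
\cite{jasi}. The main theorem of Boney and Vasey \cite[Theorem 1.1]{bv}
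says that the independent sequences of a frame $\s$ form a frame
$\s^{<\theta}$, and that tameness \cite{gv} forces both frames to be
symmetric.

Their proof of symmetry rests on a good deal of earlier work. The frame is
first extended to all larger models \cite{boney} and then to long types
over those models. A failure of symmetry yields an order property for long
tuples \cite{bgkv}. By a theorem of Shelah \cite[Section 4]{sh394}, proved
with Ehrenfeucht--Mostowski models, this gives instability for long types.
Finally, a transfer theorem \cite{longtypes} turns that into instability
for $1$-types. Lieberman, Rosick\'y and Vasey \cite{lrv} later proved a
symmetry theorem without Ehrenfeucht--Mostowski models, but it concerns
independence relations defined on all types of all lengths, which a frame
does not provide.

We prove the following, using only the basic theory of AECs.

\begin{thm}\label{main}
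Let $K$ be an AEC with amalgamation, let $\F = [\lambda, \theta)$, and let
$\s$ satisfy the axioms of a good $\F$-frame other than symmetry.
\begin{enumerate}
\item $\s^{<\theta}$ satisfies the axioms of a good
  $(<\theta, \F)$-frame, except possibly symmetry and upper bounds. Upper
  bounds exist for chains whose cofinality exceeds the length of each
  type in the chain.
\item If $\s$ has symmetry, then so does $\s^{<\theta}$.
\item If $K$ is $\lambda$-tame, then $\s$, and hence $\s^{<\theta}$, has
  symmetry.
\end{enumerate}
\end{thm}

The exception for upper bounds needs explanation. The continuity axiom of
\cite[Definition 3.8]{bv} makes two assertions: a chain of nonforking
types has a nonforking upper bound, and an arbitrary chain of basic types
has a basic upper bound. We call these \emph{continuity} and \emph{upper
bounds}. In \cite[Corollary 4.10]{bv} the first is proved, and the second
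is said to follow in the same way. In fact the second is false for
$\s^{<\theta}$, even when $K$ is tame (Proposition \ref{example}). Thus we
do not recover the printed statement in this one respect, and no proof
can. Theorem \ref{main} contains the rest of it. Part (2) is stronger than
the original, and answers the question left open after
\cite[Corollary 5.8]{bv}.

The proof has three steps. First, an independent sequence is determined up
to automorphism by the types of its entries. This is \cite[Lemma 4.8]{bv},
but in a monster model it takes a few lines, and part (1) can then be read
off coordinate by coordinate, with no direct systems. Second, an element
that is independent from a sequence can be inserted at the bottom of the
chain of models witnessing that sequence. Iterating this gives part (2),
and removes long types from the rest of the argument. The construction is
a form of Shelah's long nonforking amalgamation and rectangles of models
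(\cite[Section II.4]{shelah}; see also \cite[Section 3]{jash}). Third, if
symmetry fails for two elements, the pigeonhole principle produces a tree
of $1$-types with more branches than the frame allows.

Section \ref{prelim} fixes the setting. Sections \ref{indep}, \ref{long}
and \ref{tame} prove the three parts of Theorem \ref{main} in order.
Section \ref{complements}, which is not used in the proof, contains the
counterexample and shows that tameness can be dropped from part (3) when
the frame is type-full.

\section{Preliminaries}\label{prelim}

\subsection{The monster model}

For background on AECs see \cite{baldwin}. Fix an AEC $K$ with
amalgamation and $\F = [\lambda, \theta)$ with
$\lambda \ge \operatorname{LS}(K)$. Our frames require joint embedding in
$K_\F$, so we work inside a monster model $\C$ into which every member of
$K_\F$ embeds. A \emph{model} is a set-sized $M \prec \C$ of size at least
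$\lambda$, and an \emph{embedding} is a $K$-embedding of a model into
$\C$. Every extension of a model $M$ in $K$ embeds into $\C$ over $M$, and
every embedding extends to an automorphism of $\C$. This needs only
amalgamation; we do not assume that $\C$ is a proper class.

We write $\ba \equiv_M \bb$ if an automorphism fixing $M$ pointwise takes
$\ba$ to $\bb$. The classes of this relation are the types over $M$, and
$S(M)$ is the set of $1$-types. The class $K$ is \emph{$\lambda$-tame} if
distinct members of $S(N)$ always differ over some $M \prec N$ of size at
most $\lambda$.

\emph{Chains} are weakly increasing and continuous. A model chosen to
contain a given set is chosen of the least possible size, so that our
constructions of length less than $\theta$ stay in $K_\F$. Until Section
\ref{tame}, all models are in $K_\F$.

\subsection{Good frames}

We restate \cite[Definitions 3.1 and 3.8]{bv} inside $\C$.

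\begin{defin}
A \emph{$(<\gamma, \F)$-frame} is an automorphism-invariant relation
$\ba \perp_M N$, where $M \prec N$ and $\ba$ is a sequence of length less
than $\gamma$ with no entry in $N$. It must be \emph{monotone}: preserved
by enlarging $M$ within $N$, shrinking $N$ to a model containing $M$, and
passing to subsequences. When $\ba \perp_M N$, we say that $\tp(\ba/N)$
\emph{does not fork over $M$}. A type over $M$ is \emph{basic} if it does
not fork over $M$. The frame is \emph{good} if the following hold.
\begin{enumerate}
\item $K_\F$ is nonempty, has joint embedding and has no maximal models.
\item \emph{Basic stability.} There are at most $\|M\|$ basic $1$-types
  over $M$.
\item \emph{Density.} If $M \precneqq N$, some element of $N$ has basic
  type over $M$.
\item \emph{Existence.} If $M \prec N$, a basic type of length $\alpha$
  over $M$ extends, for each $\beta \in [\alpha, \gamma)$, to a type of
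  length $\beta$ over $N$ that does not fork over $M$.
\item \emph{Uniqueness.} If $\ba \perp_M N$, $\bb \perp_M N$ and
  $\ba \equiv_M \bb$, then $\ba \equiv_N \bb$.
\item \emph{Transitivity.} If $\ba \perp_M N$ and $\ba \perp_N N'$, then
  $\ba \perp_M N'$.
\item \emph{Local character.} If $\seq{M_i : i \le \delta}$ is a chain and
  $\delta$ is a limit, a basic type over $M_\delta$ of length less than
  $\cf \delta$ does not fork over some $M_i$, $i < \delta$.
\item Let $\delta$ be a limit, and let $\seq{M_i : i \le \delta}$ and
  $\seq{\alpha_i : i \le \delta}$ be chains of models and of ordinals
  below $\gamma$. For $i < \delta$, let $p_i$ be a basic type of length
  $\alpha_i$ over $M_i$ extending the earlier ones.
  \begin{enumerate}
  \item \emph{Continuity.} If no $p_i$ forks over $M_0$, then some type of
    length $\alpha_\delta$ over $M_\delta$ extends all the $p_i$ and does
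    not fork over $M_0$.
  \item \emph{Upper bounds.} Some basic type of length $\alpha_\delta$
    over $M_\delta$ extends all the $p_i$.
  \end{enumerate}
\item \emph{Symmetry.} If $\ba \perp_M N$ and $\bb \in N$ has basic type
  over $M$, then $\bb \perp_M N'$ for some $N'$ containing $\ba$.
\end{enumerate}
An \emph{$\F$-frame} is a frame for single elements. For these, continuity
has its usual form (see \cite[Definition 2.4]{boney}), which is also the
form used in the proofs of \cite{bv}:
\begin{equation}\tag{C}\label{cont}
\text{if } a \perp_M M_i \text{ for all } i < \delta,
\text{ then } a \perp_M M_\delta .
\end{equation}
\end{defin}

Fix an $\F$-frame $\s$ that is good except possibly for symmetry. If
$p \in S(M)$ is basic and $M \prec N$, we write $p|N$ for its nonforking
extension to $N$. The next lemma replaces all amalgamation diagrams.

\begin{lem}\label{move}
Let $p \in S(M)$ be basic, let $M \prec N$, and let $a$ realize $p|N$.
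\begin{enumerate}
\item If $f$ is an embedding of $N$ fixing $M$ and $c$ realizes $p|f[N]$,
  then $f$ extends to an automorphism taking $a$ to $c$.
\item If $N \prec N'$, there is an automorphism $h$ fixing $N$ such that
  $a \perp_M h[N']$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Extend $f$ to an automorphism $g$. By uniqueness
$g(a) \equiv_{f[N]} c$; compose $g$ with an automorphism witnessing this.

(2) Let $a'$ realize $p|N'$. By uniqueness, some $h$ fixing $N$ takes $a'$
to $a$.
\end{proof}

\section{The frame of independent sequences}\label{indep}

\begin{defin}
Let $\bp = \seq{p_i : i < \alpha}$ be a sequence of basic $1$-types over
$M$, where $\alpha < \theta$, and let $M \prec N$. We call
$\ba = \seq{a_i : i < \alpha}$ a \emph{$\bp$-sequence over $N$} if there
is a chain $\seq{N_i : i \le \alpha}$, called a \emph{witness}, such that
$N \prec N_0$ and each $a_i$ lies in $N_{i+1}$ and realizes $p_i|N_i$.

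In $\s^{<\theta}$, the relation $\ba \perp_M N$ means that $\ba$ is a
$\bp$-sequence over $N$ for some such $\bp$. Necessarily
$p_i = \tp(a_i/M)$.
\end{defin}

This is the frame of \cite[Definition 4.3]{bv}. On single elements it
agrees with $\s$.

\begin{lem}\label{unique}
Let $\bp$ be as above and let $N, N'$ extend $M$.
\begin{enumerate}
\item There is a $\bp$-sequence over $N$, and any two have the same type
  over $N$.
\item Let $\ba$ and $\ba'$ be $\bp$-sequences over $N$ and $N'$
  respectively. If $\bb \in N$, $\bb' \in N'$ and $\bb \equiv_M \bb'$,
  then $\ba\bb \equiv_M \ba'\bb'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For existence, choose the $a_i$ and $N_i$ one at a time. Now let
$\ba^0, \ba^1$ be $\bp$-sequences over $N$, with witnesses $\seq{N^0_i}$
and $\seq{N^1_i}$. We build a chain $\seq{P_i : i \le \alpha}$ and
increasing embeddings $f^\ell_i : N^\ell_i \to P_i$ for $\ell = 0, 1$.
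Start with $P_0 \supseteq N^0_0 \cup N^1_0$ and the identity maps, and
take unions at limits. Given stage $i$, let $c_i$ realize $p_i|P_i$. By
Lemma \ref{move}(1), each $f^\ell_i$ extends to an embedding
$f^\ell_{i+1}$ of $N^\ell_{i+1}$ taking $a^\ell_i$ to $c_i$. Let $P_{i+1}$
contain $P_i$ and both ranges. In the end $f^0_\alpha$ and $f^1_\alpha$
show that $\ba^0 \equiv_N \seq{c_i : i < \alpha} \equiv_N \ba^1$.

(2) After applying an automorphism over $M$ to $\ba'$, $\bb'$ and $N'$, we
may assume $\bb' = \bb$. Let $\bc$ be a $\bp$-sequence over a model
containing $N \cup N'$. By (1), $\ba \equiv_N \bc \equiv_{N'} \ba'$, and
both models contain $M$ and $\bb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Invariance and monotonicity in the two models are inherited from $\s$. The
subsequence with indices $\seq{i_\xi}$ has the witness whose $\xi$th model
is $N_j$, for $j = \sup_{\zeta < \xi}(i_\zeta + 1)$. Axioms (1)--(3)
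concern only models and $1$-types.

Uniqueness is Lemma \ref{unique}(1). So is existence, once we pad $\bp$ to
the required length with any basic $1$-type over $M$; there is one by
density, as $M$ is not maximal. For continuity, let $\bq$ list the
restrictions to $M_0$ of the coordinates of the $p_i$. By uniqueness, a
$\bq$-sequence over $M_\delta$ has a type extending every $p_i$.

Transitivity in $\s$, applied along a witness, shows that a basic type
over $N$ does not fork over $M$ as soon as none of its coordinates does.
This gives transitivity. It also gives local character, since fewer than
$\cf \delta$ coordinates can be handled by a single $M_i$.

Finally, consider upper bounds when $\alpha_i < \cf \delta$ for all
$i < \delta$. For $k < \alpha_\delta$, the $k$th coordinates of the $p_i$
have a basic upper bound $q_k \in S(M_\delta)$. Let $\ba$ be a
$\bq$-sequence over $M_\delta$, and fix $i < \delta$. By local character,
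$\ba \upharpoonright \alpha_i$ has basic type over some $M_j$ with
$i \le j < \delta$. This type has the same coordinates as the restriction
of $p_j$ to length $\alpha_i$, so the two are equal by Lemma
\ref{unique}(1). Hence $\ba \upharpoonright \alpha_i$ realizes $p_i$.
\end{proof}

\section{Symmetry passes to long frames}\label{long}

In this section $\s$ has symmetry, and $\bp$ is a sequence of basic
$1$-types over $M$.

\begin{lem}[Insertion]\label{insert}
Let $\ba$ be a $\bp$-sequence with witness $\seq{N_i : i \le \alpha}$, and
let $b \perp_M N_\alpha$. Then $\ba$ has a witness
$\seq{N_i' : i \le \alpha}$ with $N_i \prec N_i'$ for all $i$ and
$b \in N_0'$.
\end{lem}
\begin{proof}
We build a chain $\seq{P_i : i \le \alpha}$ and increasing embeddings
$f_i : N_i \to P_i$ such that
\[
b \perp_M f_i[N_i] \qquad\text{and}\qquad
f_{i+1}(a_i) \text{ realizes } p_i|P_i .
\]
Let $f_0$ be the identity and let $P_0$ contain $N_0$ and $b$. At limits
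take unions and use \eqref{cont}.

Given stage $i$, put $L = f_i[N_i]$ and let $c$ realize $p_i|P_i$. Then
$c \perp_L P_i$, and $b \in P_i$ has basic type over $L$. Symmetry gives a
model $Q$ containing $c$ with $b \perp_L Q$, so $b \perp_M Q$ by
transitivity. By Lemma \ref{move}(1), extend $f_i$ to an automorphism $g$
with $g(a_i) = c$. Lemma \ref{move}(2), applied to $Q$ and a model
containing $Q \cup g[N_{i+1}]$, gives an automorphism $h$ fixing $Q$ with
$b \perp_M hg[N_{i+1}]$. Let $f_{i+1}$ be the restriction of $hg$ to
$N_{i+1}$. It extends $f_i$ and takes $a_i$ to $c$, because $h$ fixes $L$
and $c$. Let $P_{i+1}$ contain $P_i$ and the range of $f_{i+1}$.

At the end, Lemma \ref{move}(1) extends $f_\alpha$ to an automorphism $f$
fixing $b$. Put $N_i' = f^{-1}[P_i]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $\ba$ be a $\bp$-sequence over $N$, and let $\bb \in N$ be a
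$\bq$-sequence over $M$, where $\bq = \seq{q_j : j < \beta}$ consists of
basic types over $M$. We define witnesses $\seq{N^j_i : i \le \alpha}$ for
$\ba$ by induction on $j \le \beta$, starting from any witness. Given the
$j$th, let $b_j'$ realize $q_j|N^j_\alpha$, and obtain the next by
inserting $b_j'$ as in Lemma \ref{insert}. At a limit $j$, put
$N^j_i = \bigcup_{k<j} N^k_i$; this is again a witness by \eqref{cont}.

The chain $\seq{N^j_\alpha : j \le \beta}$ shows that $\bb'$ is a
$\bq$-sequence over $N^0_\alpha$, a model containing $\ba$. In particular
$\bb' \equiv_M \bb$. The chain $\seq{N^\beta_i : i \le \alpha}$ shows that
$\ba$ is a $\bp$-sequence over $N^\beta_0$, a model containing $\bb'$. By
Lemma \ref{unique}(2), some automorphism $f$ fixing $M$ takes $\ba\bb'$ to
$\ba\bb$. Then $f[N^0_\alpha]$ contains $\ba$, and
$\bb \perp_M f[N^0_\alpha]$.
\end{proof}

\section{Tameness implies symmetry}\label{tame}

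Assume that $K$ is $\lambda$-tame. An instance of symmetry for $\s$ over
$M$ can be checked among models of size $\|M\|$, and $K$ is also
$\|M\|$-tame. So we may assume $\F = \{\lambda\}$. Models may now have any
size at least $\lambda$, and we call those of size $\lambda$ \emph{small}.
We show that there are few $1$-types over certain models, and then that a
failure of symmetry would produce many.

\subsection{Nonforking over larger models}

For small $M$ and arbitrary $N \succ M$, write $a \perp_M N$ if
$a \perp_M M'$ for every small $M'$ with $M \prec M' \prec N$. Call
$\tp(a/N)$ \emph{basic} if this holds for some small $M$. The following
properties are due to Shelah \cite[Section II.2]{shelah} and Boney
\cite{boney}; see \cite{mazari} for the fact that neither symmetry nor
arbitrarily large models need be assumed. We include the proofs.

\begin{lem}\label{up}
Let $M \prec N$ with $M$ small.
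\begin{enumerate}
\item If $a \perp_M N$, $b \perp_M N$ and $a \equiv_M b$, then
  $a \equiv_N b$.
\item Property \eqref{cont} holds for chains of arbitrary models.
\item Every basic $p \in S(M)$ has a realization $a$ with $a \perp_M N$.
\item If $a \perp_M N$ and $N$ is the union of a chain
  $\seq{N_n : n < \omega}$, then $a \perp_{M'} N$ for some $n$ and some
  small $M' \prec N_n$.
\item If $N \precneqq D$, some element of $D$ has basic type over $N$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) This follows from uniqueness in $\s$ and tameness.

For (2) and (4), let $\seq{N_i : i \le \delta}$ be a chain with $\delta$ a
regular cardinal, and let $A \prec N_\delta$ be small. If
$\delta > \lambda$, then $A$ lies in some $N_i$ with $i < \delta$. If
$\delta \le \lambda$, there is a chain $\seq{M_i : i \le \delta}$ of small
models with $A \cap N_i \subseteq M_i \prec N_i$, so that
$A \prec M_\delta$.

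(2) Pass to a cofinal subchain of regular length, and let $A$ be any small
model between $M$ and the union. In the first case $a \perp_M A$ by
hypothesis. In the second, $a \perp_M M_\delta$ by \eqref{cont}, so again
$a \perp_M A$.

(4) Take $A = M$. By local character, $a \perp_{M_n} M_\omega$ for some
$n$. Since $a \perp_{M_\omega} N$, transitivity gives $a \perp_{M_n} N$.

(3) We use induction on $\kappa = \|N\|$, and may assume
$\kappa > \lambda$. Take a chain $\seq{N_i : i \le \kappa}$ from $M$ to
$N$ with $\|N_i\| < \kappa$ for $i < \kappa$, and fix $a$ realizing $p$.
We build increasing embeddings $f_i$ of $N_i$, starting from the identity,
with $a \perp_M f_i[N_i]$. At limits use (2). Given $f_i$, extend it to an
embedding $g$ of $N_{i+1}$. By (1) and the induction hypothesis, the proof
of Lemma \ref{move}(2) gives $h$ fixing $f_i[N_i]$ with
$a \perp_M hg[N_{i+1}]$. Put $f_{i+1} = hg$. If $f$ is an automorphism
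extending $f_\kappa$, then $f^{-1}(a)$ is as required.

(5) Suppose not. Build chains of small models $M_n \prec N$ and
$D_n \prec D$, with $M_n \prec D_n$ and $D_0 \not\subseteq N$, such that
$c \perp_{M_n} M_{n+1}$ fails for every $c \in D_n$. This is possible
because each of the $\lambda$ failures of $c \perp_{M_n} N$ is seen in a
small submodel of $N$. Now $M_\omega \precneqq D_\omega$. By density and
local character in $\s$, some $c \in D_\omega$ satisfies
$c \perp_{M_n} M_\omega$ for all large $n$, a contradiction.
\end{proof}

\subsection{Few types}

The next argument is Shelah's passage from basic types to all types
\cite[II.4.2]{shelah}, as applied in \cite[Section 4]{boney}.

\begin{lem}\label{few}
If $\mu = \|N\| > \lambda$ is a strong limit cardinal of cofinality
$\omega$, then $|S(N)| \le \mu$.
\end{lem}
\begin{proof}
A model of size $\mu$ is the union of an $\omega$-chain of smaller models.
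By Lemma \ref{up}(4) and (1), a basic type over it is determined by a
basic type over a small submodel of one of these. So it carries at most
$\mu$ basic types. Hence there is a chain
$\seq{P_i : i \le \mu \cdot \omega}$ of models of size $\mu$ such that
$P_0 = N$ and $P_{i+1}$ realizes every basic type over $P_i$. We show that
the last model $P$ realizes $\tp(a/N)$ for every $a$.

We build increasing embeddings $f_i$ of $P_i$, starting from the identity
and taking unions at limits, and a chain $\seq{D_n : n < \omega}$ of
models of size $\mu$. On reaching stage $\mu \cdot n$, let $D_n$ contain
$a$, the earlier $D_m$, and the range of $f_{\mu \cdot n}$. List $D_n$ as
$\seq{c_i : \mu \cdot n \le i < \mu \cdot (n+1)}$. At stage $i$, if $c_i$
has basic type over $f_i[P_i]$, then $P_{i+1}$ realizes the preimage of
this type, so we can choose $f_{i+1}$ with $c_i$ in its range. Otherwise
extend $f_i$ arbitrarily.

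Let $f = f_{\mu \cdot \omega}$ and $D = \bigcup_n D_n$, so that
$f[P] \prec D$. Suppose $f[P] \ne D$. By Lemma \ref{up}(5) and (4), there
are $n$, $c \in D_n$ and a small $M \prec f[P_{\mu \cdot n}]$ with
$c \perp_M f[P]$. Then $c = c_i$ for some $i \ge \mu \cdot n$, and its
type over $f_i[P_i]$ is basic. So $c \in f[P]$, which is impossible. Thus
$a \in f[P]$, and $f^{-1}(a) \in P$ realizes $\tp(a/N)$.
\end{proof}

\subsection{Many types}\label{many}

Suppose that symmetry fails. Then there are small $M \prec M^*$ and
elements $a, b$ such that $a \perp_M M^*$, $b \in M^*$ has basic type over
$M$, and no small $M'$ containing $a$ satisfies $b \perp_M M'$. Put
$p = \tp(a/M)$ and $q = \tp(b/M)$, and let $R(x,y)$ mean
$xy \equiv_M ab$.

A \emph{ladder} is a sequence $\seq{a_i, b_i : i < \gamma}$ such that
$R(a_i, b_j)$ holds exactly when $j < i$. Call a $1$-type over an
extension of $M$ \emph{tall} if there are ladders of every length in which
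all the $a_i$ realize it.

The type $p$ is tall, by the usual construction (compare
\cite[Theorem 5.14]{bgkv}). Using Lemma \ref{up}(3), choose
$a_0, b_0, a_1, b_1, \ldots$ realizing $p$ and $q$ in turn, each of which
does not fork over $M$ with some model containing its predecessors. If
$j < i$, then $R(a_i, b_j)$ by Lemma \ref{unique}(2). If $j \ge i$, then
$b_j \perp_M M'$ for a small $M'$ containing $a_i$, so $R(a_i, b_j)$
fails. The $a_i$ are distinct, so $\C$ is a proper class.

The next lemma says, in effect, that tall types have no Morley rank (see
\cite{lieberman} for such ranks in AECs).

\begin{lem}\label{branch}
Let $N \succ M$ and $\kappa = \|N\|$. There is $N' \succ N$ with
$\|N'\| \ge 2^\kappa$ over which every tall $r \in S(N)$ has at least
$\kappa$ tall extensions.
\end{lem}
\begin{proof}
Let $N' \succ N$ have size at least $2^\kappa$ and realize every type of
length $\kappa$ over $N$. As $S(N')$ is a set, there is a regular
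$\chi > |S(N')|$ such that any member of $S(N')$ realized by all the $a_i$
of a ladder of length $\chi$ is tall.

Take a ladder of length $\chi \cdot \kappa$ in which all the $a_i$ realize
$r$. After applying an automorphism over $N$, we may assume
$b_{\chi \cdot \xi} \in N'$ for all $\xi < \kappa$. Among the $a_i$ with
$\chi \cdot \xi < i < \chi \cdot (\xi + 1)$, there are $\chi$ many with
the same type $r_\xi$ over $N'$. Their indices pick out a ladder, so
$r_\xi$ is tall. If $\xi < \zeta$, then $R(x, b_{\chi \cdot \zeta})$ holds
for realizations $x$ of $r_\zeta$ and fails for those of $r_\xi$. So the
$r_\xi$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Suppose that symmetry fails, and keep the notation above. Starting from
$N_0 = M$, apply Lemma \ref{branch} repeatedly to get a chain
$\seq{N_n : n \le \omega}$. Put $\kappa_n = \|N_n\|$ and
$\mu = \|N_\omega\|$. Then $\mu$ is a strong limit of cofinality $\omega$.
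There are at least $\prod_n \kappa_n$ increasing sequences of tall types
$r_n \in S(N_n)$ with $r_0 = p$.

Each such sequence has an upper bound in $S(N_\omega)$, by a standard
argument \cite[Chapter 11]{baldwin}. Let $c_n$ realize $r_n$, and let
$h_n$ fix $N_n$ and take $c_{n+1}$ to $c_n$. The restrictions of
$h_0 \cdots h_{n-1}$ to $N_n$ increase with $n$ and take $r_n$ to a type
realized by $c_0$. If $f$ is an automorphism extending their union, then
$f^{-1}(c_0)$ realizes every $r_n$.

By K\"onig's inequality,
$|S(N_\omega)| \ge \prod_n \kappa_n > \sum_n \kappa_n = \mu$. This
contradicts Lemma \ref{few}. So $\s$ has symmetry, and by Theorem
\ref{main}(2) so does $\s^{<\theta}$.
\end{proof}

\section{Complements}\label{complements}

\subsection{Upper bounds can fail}

Like the example of Hart and Shelah \cite{hs}, ours uses a class of sets
modulo finite differences.

\begin{prop}\label{example}
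There is a good $\{\aleph_0\}$-frame $\s$, on an $\aleph_0$-tame AEC with
amalgamation, such that $\s^{<\aleph_1}$ does not have upper bounds.
\end{prop}
\begin{proof}
\emph{The class.} A member of $K$ has sorts $E, B, Y$, with $E$ infinite,
and a map $\pi : B \to E$. Either $B = Y = \emptyset$, or
$B \ne \emptyset$ and a membership relation identifies $Y$ with one
equivalence class of subsets of $B$ modulo finite. The language includes
the map $(y, b) \mapsto y \mathbin{\triangle} \{b\}$. Ordered by
substructure, $K$ is an AEC with $\operatorname{LS}(K) = \aleph_0$. If
$Y^M \ne \emptyset$ and $b \in B \setminus M$, the truth value of
$b \in y$ is the same for all $y \in Y^M$. Call it the \emph{color} of $b$
over $M$.

A model with a chosen $y \in Y$ amounts to a map $\pi$ together with a
two-coloring of $B$, and such objects can be amalgamated. To amalgamate
over $M$, enlarge the two extensions so that $Y$ is nonempty and choose a
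$y$ in each, taking the same member of $Y^M$ if there is one. It follows
that there is one nonalgebraic type of sort $E$ over $M$. It also follows
that the type of $b \in B \setminus M$ is determined by $\tp(\pi(b)/M)$
and, if $Y^M \ne \emptyset$, its color. If $Y^M = \emptyset$, there is one
type of sort $Y$. Otherwise each $y$ is a finite modification of a fixed
member of $Y^M$, and its type is determined by the equalities, $\pi$-values
and colors of the finitely many points changed. So $K$ is $\aleph_0$-tame.

\emph{The frame.} For countable $M \prec N$, let $x \perp_M N$ mean that
$x \in E \setminus N$, or that $x \in B \setminus N$ and:
\begin{enumerate}
\item $\pi(x) \notin N \setminus M$;
\item if $Y^M = \emptyset \ne Y^N$, then $x$ belongs to the members of
  $Y^N$ exactly when $\pi(x) \notin M$.
\end{enumerate}
The basic types are the nonalgebraic types of sorts $E$ and $B$. Density
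holds since a proper extension must enlarge $E$ or $B$. Monotonicity and
transitivity hold since (1) makes $\pi(x) \in M$ equivalent to
$\pi(x) \in N$. Basic stability, existence and uniqueness follow from the
description of types. Along a chain, the truth values of
``$\pi(x) \in M_i$'' and ``$Y^{M_i} \ne \emptyset$'' are eventually
constant, and so is the color of $x$ if it becomes defined. This gives
local character, \eqref{cont} and upper bounds. Joint embedding and the
absence of maximal models are clear, and symmetry follows from Theorem
\ref{main}(3).

\emph{The chain.} For $j \le \omega$, let $M_j$ have $B = Y = \emptyset$
and $E = E_0 \cup \{e_k : k < j\}$, where $E_0$ is countably infinite and
the $e_k$ are distinct new points. Extend $M_\omega$ to $N$ by adding
$B^N = \{b_k : k < \omega\}$ with $\pi(b_k) = e_k$, and letting $Y^N$
consist of the cofinite subsets of $B^N$. For $j < \omega$, the type $p_j$
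of $\bb = \seq{b_k : k < \omega}$ over $M_j$ is basic. Indeed, a witness
starts with $M_j$, and for $k \ge 1$ its $k$th model is generated by
$M_j$, the points $b_0, \ldots, b_{k-1}$, and the element
$\{b_l : l \ge j\}$ of $Y^N$.

Suppose that a basic type over $M_\omega$ extends every $p_j$. By
existence, it has a realization $\bc$ with $\bc \perp_{M_\omega} N$. Since
$\bc$ realizes every $p_j$, we have $\pi(c_k) = e_k \in M_\omega$. So by
(2), no $c_k$ belongs to a member of $Y^N$. But every member of $Y^\C$
contains all but finitely many $b_k$, and $\bc \equiv_{M_0} \bb$, so the
same is true of the $c_k$. This is a contradiction.
\end{proof}

\begin{remark}
The last paragraph applies to any frame with existence that extends $\s$
and makes the types of independent sequences basic. So adding more basic
types cannot restore the axiom. Also, every finite subsequence of $\bb$
has basic type over $M_\omega$, while no enumeration of $B^N$ does. Thus
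independence need not be finitely witnessed, contrary to
\cite[Theorem 5.9]{bv}. We make no claim about the application to
dimension in \cite{bv}, whose proof uses that statement.
\end{remark}

\subsection{Type-full frames}

A frame is \emph{type-full} if all nonalgebraic $1$-types are basic. In
that case tameness and counting can be replaced by Fodor's lemma, used as
in the extraction of Morley sequences in \cite{gv}.

\begin{prop}
Let $K$ have amalgamation, and let $\s$ be a type-full $\F$-frame that is
good except possibly for symmetry. Then $\s$ has symmetry.
\end{prop}
\begin{proof}
As before, assume $\F = \{\lambda\}$, suppose that symmetry fails, and take
$M, p, q, R$ as in Section \ref{many}. Call a pair $(r, s)$ of basic types
over a small $N \succ M$ \emph{bad} if the following holds for
realizations $x$ of $r$ and $y$ of $s$: $R(x,y)$ is true whenever
$x \perp_N N'$ for some $N'$ containing $y$, and false whenever
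$y \perp_N N'$ for some $N'$ containing $x$. By Lemma \ref{unique}(2),
each condition need only be checked on one instance. The pair $(p,q)$ is
bad.

Given a bad pair $(r,s)$ over $N$, choose $\seq{a_i, b_i : i < \lambda^+}$
realizing $r$ and $s$ in turn, each not forking over $N$ with a small
model containing its predecessors. Let $b^*$ realize $s$ and not fork over
$N$ with a model containing the whole sequence. This uses Lemma
\ref{up}(3) only for a model of size $\lambda^+$, where the proof does not
need tameness.

Take a chain $\seq{N_i : i < \lambda^+}$ of small models with
$N \cup \{b^*\} \subseteq N_0$ and $a_i, b_i \in N_{i+1}$. For club many
$i$, neither $a_i$ nor $b_i$ lies in $N_i$, so their types over $N_i$ are
basic. By local character, Fodor's lemma and basic stability, there are
$j$ and basic $r', s' \in S(N_j)$ such that, for unboundedly many $i$, the
elements $a_i$ and $b_i$ realize $r'|N_i$ and $s'|N_i$. Any two such
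indices show that $(r', s')$ is bad. Moreover $r'$ forks over $N$, since
$b^* \in N_j$ and $R(a_i, b^*)$ fails.

Iterating gives an $\omega$-chain of basic types, each a forking extension
of the previous one. A basic upper bound for it contradicts local
character.
\end{proof}

\end{document}
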